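\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\class}[1]{\textup{\textrm{#1}}}
\newcommand{\prob}[1]{\textup{\textsf{#1}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tnorm}[1]{\lVert #1\rVert_{\mathrm{tr}}}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm{F}}}
\newcommand{\NC}{\class{NC}^1}
\newcommand{\qTC}{\class{qTC}^0}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{proto}[theorem]{Protocol}
\newtheorem*{problem}{Problem}

\begin{document}

\title{\bf\Large Counting does not suffice to distinguish mixed quantum states\\
unless it captures polynomial space: a black-box hardness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
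\maketitle

\begin{abstract}
An efficient procedure with access to a classical black box prepares a mixed
quantum state. The task is to decide whether the state is nearly totally mixed
or can be told from the totally mixed state almost perfectly. We prove that
every Boolean function that solves this problem is universal for
$\NC$: each formula of logarithmic depth equals a single threshold gate applied
to polynomially many projections of the function. At the scale of oracle
machines, one level of counting turns any solution into all of
\class{PSPACE}. Unless $\NC$ has constant-depth threshold circuits of
quasipolynomial size, it follows that quantum statistical zero-knowledge
(\class{QSZK}) lies outside the entire counting hierarchy relative to a
classical oracle. Under the almost-everywhere form of the same hypothesis, there
is a classical oracle relative to which $\class{P}=\class{PP}$ and quantum
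commitments exist. Unconditionally, there is a classical oracle relative to
which $\class{QSZK}\not\subseteq\class{QAM}$. By comparison, the problem is in
\class{AM} for probability distributions, and pure states can be compared in
\class{BQP}.
\end{abstract}

\section{Introduction}

Mixed states play the role in quantum computation that probability
distributions play in classical computation, but a question about the former can
be far harder than the same question about the latter. Rosgen and
Watrous~\cite{RW} gave a basic example. Deciding whether two mixed-state
circuits behave differently on some input is complete for \class{QIP}, a class
now known to equal \class{PSPACE}~\cite{JJUW}. For probabilistic circuits the
problem is in \class{AM}, and for unitary circuits it is in \class{QMA}. They
attributed the gap to the combination of randomness and quantum computation.

Their problem has a third ingredient, namely the search for the best input. If
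the input is removed, what remains is to decide whether two efficiently
preparable mixed states are close or far apart. This problem is complete for
\class{QSZK}. Watrous placed it in \class{PSPACE} in 2002~\cite{Wat02}, and no
smaller standard class is known to contain it. The apparently better bound
$\class{QIP}(2)\cap\class{co-QIP}(2)$ (see~\cite{LLW}) has turned out to equal
\class{PSPACE}~\cite{Liu}. There is reason to hope for much more. The classical
problem is in \class{AM} (see~\cite{SV}), which suggests the quantum analogue
\class{QAM}. The matrix entries and low moments of the states can be computed by
counting, which suggests at least some level of the counting hierarchy
\class{CH}.

The same question is central to quantum cryptography. Quantum commitments are
equivalent to \emph{EFI pairs}, which are efficiently preparable states that are
far apart but cannot be distinguished efficiently~\cite{BCQ}. Stronger
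primitives, such as pseudorandom states and one-way puzzles, are broken by a
\class{PP} oracle~\cite{Kre,CGG}. Following the solution of the unitary synthesis
problem~\cite{OAI}, He, Ou, and Zhao~\cite{HOZ} proved that EFI pairs require
$\class{BQP}\neq\class{PSPACE}$. Whether \class{PP} already suffices to break them
has remained open~\cite{GMMY,Bat}.

We show that, for methods that treat the preparation of the state as a black
box, the \class{PSPACE} bounds cannot be lowered to any level of \class{CH}
without collapsing \class{PSPACE} as well. Our main theorem is unconditional. It
concerns a state that is prepared with $\mathrm{poly}(n)$ queries to a string
$z$ of $2^{O(n)}$ bits. Let $f(z)$ be \emph{any} function that outputs $0$ when
the state is nearly totally mixed and $1$ when it is very far from totally
mixed. Then every Boolean formula of depth about $n/2$ can be computed by
feeding literals and constants to $2^{O(n)}$ copies of $f$ and counting how many
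of them accept. Formulas of polynomial depth in the bits of an oracle can
express every \class{PSPACE} oracle computation, so $f$ is only one level of
counting away from \class{PSPACE}.

Write $\qTC$ for the class of functions that have threshold circuits of constant
depth and quasipolynomial size. We obtain three separations, all relative to
classical oracles.
\begin{enumerate}
\item If $\NC\not\subseteq\qTC$, then $\class{QSZK}\not\subseteq\class{CH}$
relative to an oracle. Separating \class{QSZK} from \class{CH} is in fact
equivalent to separating \class{PSPACE} from \class{CH}, in the sense of
Theorem~\ref{thm:ch}.
\item If this circuit lower bound holds at almost all input lengths, then there
is an oracle relative to which $\class{P}=\class{PP}=\class{CH}$ and EFI pairs
exist. The pairs are secure against superposition queries and quantum advice
(Theorem~\ref{thm:efi}).
\item With no hypothesis, $\class{QSZK}\not\subseteq\class{QAM}$ relative to an
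oracle (Theorem~\ref{thm:qam}).
\end{enumerate}

We do not prove that $\class{QSZK}=\class{PSPACE}$. Our reduction is nonuniform,
and it applies $f$ to strings that need not satisfy the promise, succeeding
whatever $f$ does on them. An ordinary relativizing reduction is impossible,
because relative to an oracle \class{QSZK} does not even contain
$\class{UP}\cap\class{coUP}$~\cite{MW18}.

Among earlier separations, the closest is that of classical \class{SZK} from
\class{PP} by Bouland, Chen, Holden, Thaler, and Vasudevan~\cite{BCHTV}.
Classical instances cannot give our results, since
$\class{SZK}\subseteq\class{AM}\subseteq\class{P}^{\class{PP}}$ relative to
every oracle. On the cryptographic side, Kretschmer, Qian, Sinha, and
Tal~\cite{KQST} gave a classical oracle with $\class{P}=\class{NP}$ and secure
quantum commitments, and we use their style of oracle construction.
Mantri~\cite{Man} obtained EFI pairs in the presence of a counting oracle, using
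an oracle that supplies quantum states and restricting the adversary's access to
the counting oracle.

Section~\ref{sec:prelim} gives background and three technical lemmas.
Section~\ref{sec:problem} defines the problem, Section~\ref{sec:hard} proves the
main theorem, and Section~\ref{sec:oracles} proves the separations.
Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Formulas, threshold circuits, and the counting hierarchy}

Input bits take the values $\pm1$, and Boolean functions take the values $0$ and
$1$. A \emph{formula} is built from literals by AND and OR gates of fan-in two.
The class $\NC$ consists of the families $(F_\nu)$ of functions of $\nu$ bits that
have formulas of depth $O(\log\nu)$. A \emph{projection} is a map between
strings in which every output bit is a constant, an input bit, or the negation
of an input bit.

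A \emph{threshold gate} tests whether at least a given number of its inputs are
true. A threshold circuit consists of such gates and negations, and its size is
its number of wires. A family is in $\qTC$ if, for some constant $c$, it has
threshold circuits of depth $c$ and size $2^{(\log\nu)^c}$ for all large $\nu$.
These classes are nonuniform. Whether $\NC\subseteq\qTC$ is open.

The counting hierarchy is
$\class{CH}=\class{PP}\cup\class{PP}^{\class{PP}}\cup\cdots$. We use its standard
correspondence with threshold circuits. On an input of length $n$, the output
of a \class{CH} oracle machine is a function of the oracle bits that has a
threshold circuit of constant depth and size $2^{\mathrm{poly}(n)}$. Indeed, a
\class{PP} machine is a threshold gate over its sequences of coins and oracle
answers, each of which is checked by an AND of oracle literals. All oracle
queries have polynomial length, including those of \class{PSPACE} machines, and
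$A\oplus B$ denotes the disjoint union of two oracles.

\subsection{Distance measures, proof systems, and EFI pairs}

We write $\lVert X\rVert$, $\fnorm{X}$, and $\tnorm{X}$ for the operator,
Frobenius, and trace norms. Given one of two equally likely states $\rho_0$ and
$\rho_1$, the best probability of identifying it is
$\frac12+\frac14\tnorm{\rho_0-\rho_1}$.

The class \class{QSZK} consists of the problems having quantum interactive proofs
in which, on yes instances, the honest verifier's state after each message can be
efficiently prepared up to negligible error~\cite{Wat02}. Allowing dishonest
verifiers gives the same class~\cite{Wat09}. In a \class{QAM} proof system the
verifier sends classical random coins, receives a quantum state, and performs an
efficient measurement~\cite{MW05}.

An \emph{EFI pair} relative to an oracle consists of two sequences of states,
preparable in polynomial time with that oracle, that satisfy two conditions.
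Their difference has trace norm at least $1$ for large $n$, and every
polynomial-size family of quantum oracle circuits distinguishes them with only
negligible advantage. We allow these circuits an advice state that depends
arbitrarily on the oracle.

\subsection{Three technical facts}

The first fact is a matrix version of Barrington's theorem, in the spirit
of~\cite{ASV}.

\begin{lemma}\label{lem:barr}
Let $F$ be a formula of depth $h$, and let $L\geq8\cdot4^h$. There are real
orthogonal $8\times8$ matrices $W_1(x),\ldots,W_L(x)$, each depending on at most
one bit of $x$, such that $W_1(x)\cdots W_L(x)=(-1)^{F(x)}I$.
\end{lemma}

\begin{proof}
For any 5-cycle $\alpha\in S_5$, Barrington's theorem~\cite{Bar} gives at most
$4^h$ permutations, each depending on one bit of $x$, whose product is
$\alpha^{F(x)}$. Since $(1\,2\,3\,4\,5)(1\,2\,3\,5\,4)=(1\,3)(2\,4)$, two such
sequences give the product $P^{F(x)}$, where $P$ is the $8\times8$ permutation
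matrix of $(1\,3)(2\,4)$. This matrix is symmetric and orthogonal, and its
eigenvalue $-1$ has multiplicity two. It therefore has four orthogonal
conjugates whose product is $-I$. Concatenate the four conjugated sequences and
pad with identity matrices.
\end{proof}

The second fact belongs to the inverse spectral theory of periodic Jacobi
matrices (see~\cite{Fer}). We include a proof of the form that we need. For real
numbers $a_i,b_i$ and a sign $s$, let
\[
J_s=\sum_{i=1}^L a_i\ket{i}\bra{i}
+\sum_{i=1}^{L-1}b_i\bigl(\ket{i}\bra{i+1}+\ket{i+1}\bra{i}\bigr)
+s\,b_L\bigl(\ket{L}\bra{1}+\ket{1}\bra{L}\bigr).
\]

\begin{lemma}\label{lem:jacobi}
Let $p_+$ and $p_-$ be monic polynomials of degree $L\geq3$ that have only real
roots and differ by a nonzero constant. There are real numbers $a_i,b_i$ such
that $J_+$ and $J_-$ have characteristic polynomials $p_+$ and $p_-$,
respectively.
\end{lemma}

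\begin{proof}
Negating $b_L$ exchanges $J_+$ and $J_-$, so we may assume that $p_s=p-sc$ with
$c>0$. The roots $\mu_1\leq\cdots\leq\mu_{L-1}$ of $p'$ interlace those of both
$p_+$ and $p_-$. Hence $(-1)^{L-j}p(\mu_j)\geq c$, and in particular the $\mu_j$
are distinct. Let $\omega(x)=\prod_j(x-\mu_j)$, so that $\omega'(\mu_j)$ has sign
$(-1)^{L-1-j}$. Choose numbers $t_j>0$, and then a number $b_L>0$ and a real unit
vector $u$, such that
\[
t_j+\frac{c^2}{4t_j}=|p(\mu_j)|,\qquad
b_L^2u_j^2=\frac{t_j}{|\omega'(\mu_j)|}.
\]

Let $H=\operatorname{diag}(\mu_1,\ldots,\mu_{L-1})$. Apply the Gram--Schmidt
process to the independent vectors $u,Hu,\ldots,H^{L-2}u$. In the resulting
basis $H$ is tridiagonal with positive off-diagonal entries. Take its entries as
$a_1,\ldots,a_{L-1}$ and $b_1,\ldots,b_{L-2}$. Let $v$ be the last basis vector
and put $\gamma=b_1\cdots b_{L-2}$. Cramer's rule gives
$u^\T(x-H)^{-1}v=\gamma/\omega(x)$, so $u_jv_j=\gamma/\omega'(\mu_j)$.

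Set $b_{L-1}=c/(2\gamma b_L)$. The Schur complement formula gives
\[
\det(x-J_s)=\omega(x)\Bigl(x-a_L-\sum_j
\frac{(s\,b_Lu_j+b_{L-1}v_j)^2}{x-\mu_j}\Bigr).
\]
At $x=\mu_j$ this polynomial has the value
\[
-\omega'(\mu_j)(s\,b_Lu_j+b_{L-1}v_j)^2
=(-1)^{L-j}\Bigl(t_j+\frac{c^2}{4t_j}\Bigr)-sc=p_s(\mu_j).
\]
Choose $a_L$ so that $\tr J_s$, which does not depend on $s$, is the sum of the
roots of $p$. Then $\det(x-J_s)-p_s(x)$ has degree at most $L-2$ and has $L-1$
roots, so it is zero.
\end{proof}

The third fact says that $\ell$ points can realize any $\ell$ sufficiently small
Chebyshev moments. The Chebyshev polynomials are defined by
$T_k(\cos\theta)=\cos k\theta$.

\begin{lemma}\label{lem:cheb}
If $\delta_1,\ldots,\delta_\ell$ are real and $\sum_k|\delta_k|\leq1/4$, then there
are $y_1,\ldots,y_\ell\in(-1,1)$ such that $\sum_iT_k(y_i)=\delta_k$ for
$k=1,\ldots,\ell$.
\end{lemma}

\begin{proof}
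Write $\exp(-2\sum_{k\leq\ell}\delta_kw^k/k)=1+\sum_{k\geq1}e_kw^k$. Then
$\sum_k|e_k|\leq e^{1/2}-1<1$. The polynomial
\[
g=T_\ell+\sum_{k=1}^{\ell-1}e_kT_{\ell-k}+\frac{e_\ell}{2}
\]
therefore alternates in sign at the points $\cos(j\pi/\ell)$, $0\leq j\leq\ell$,
and so has $\ell$ roots $y_i$ in $(-1,1)$. We have
\[
\prod_i(1-2y_iw+w^2)=2w^\ell g\Bigl(\frac{w+w^{-1}}{2}\Bigr)
\equiv1+\sum_{k=1}^{\ell}e_kw^k\pmod{w^{\ell+1}}.
\]
Now take logarithms and use $\ln(1-2yw+w^2)=-2\sum_{k\geq1}T_k(y)w^k/k$.
\end{proof}

We will also use the fact that the coefficient $\tau_s$ of $y^s$ in $T_k(y)$
satisfies $|\tau_s|\leq k^s$. This follows from $|\tau_0|\leq1$,
$|\tau_1|\leq k$, and the recurrence $(s+1)(s+2)\tau_{s+2}=(s^2-k^2)\tau_s$.

\section{The black-box state distinguishability problem}\label{sec:problem}

From now on $n$ is a sufficiently large integer, and
\[
L=2^n,\qquad K=L^{12},\qquad m=L^{28},\qquad d=8m,\qquad R=L^4,\qquad N=d^2R.
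\]
No attempt is made to optimize the exponents. Index the bits of a string
$z\in\{\pm1\}^N$ by triples $(a,b,r)\in[d]\times[d]\times[R]$. The string
determines a $d\times d$ matrix $Z$ and, if $Z\neq0$, a density matrix $\rho_z$:
\[
Z(a,b)=\frac1R\sum_{r=1}^Rz(a,b,r),\qquad \rho_z=\frac{ZZ^\T}{\fnorm{Z}^2}.
\]

\begin{problem}[Black-Box State Distinguishability]
The promise problem $\prob{BSD}_n$ is as follows.

\medskip\noindent
\begin{tabular}{@{}ll@{}}
\textbf{Input:} & A string $z\in\{\pm1\}^N$ with $\fnorm{Z}^2\geq d^2/(2n^2)$.\\[1mm]
\textbf{Yes:} & $\tnorm{\rho_z-I/d}\geq2-1/L$.\\[1mm]
\textbf{No:} & $\tnorm{\rho_z-I/d}\leq1/L$.
\end{tabular}
\end{problem}

A \emph{solution} to $\prob{BSD}_n$ is any function $f:\{\pm1\}^N\to\{0,1\}$ that
is $1$ on yes instances and $0$ on no instances.

The state $\rho_z$ is easy to prepare. Form the uniform superposition over all
triples, apply the phase $z(a,b,r)$, and measure $r$ in the Hadamard basis. The
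all-zero outcome has probability $\fnorm{Z}^2/d^2\geq1/(2n^2)$, and it leaves
the register holding $a$ in the state $\rho_z$. Let $\tilde\rho_z$ be the result
of making $n^4$ attempts and keeping the first successful one, or a fixed state
if all of them fail. Then $\tnorm{\tilde\rho_z-\rho_z}\leq2e^{-n^2/2}$.

An oracle can store one string $z_n$ for each $n$, by placing the bit
$z_n(a,b,r)$ at the address $(a,b,r)$ of length $60n+6$.

\begin{theorem}\label{thm:qszk}
Suppose that $B$ stores a yes or no instance $z_n$ for every large $n$. Then the
language $\mathcal{L}(B)=\{1^n:z_n\text{ is a yes instance}\}$ is in
$\class{QSZK}^B$.
\end{theorem}

The proof uses the distinguishing protocol of~\cite{Wat02}.

\begin{proto}\label{proto}
The verifier chooses one of $\tilde\rho_{z_n}$ and $I/d$ uniformly, prepares it,
and sends it to the prover. It accepts if the prover names the state that was
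chosen.
\end{proto}

\begin{proof}[Proof of Theorem~\ref{thm:qszk}]
The best acceptance probability in Protocol~\ref{proto} is at least $1-1/L$ on
yes instances and at most $1/2+1/L$ on no instances. Two sequential repetitions
bring the error below $1/3$. On a yes instance, the honest verifier's view is
simulated with error $O(1/L)$ by answering with the verifier's own choice.
\end{proof}

\section{Hardness of distinguishing quantum states}\label{sec:hard}

\begin{theorem}\label{thm:main}
For every large $n$ there are distributions $\D_{\mathrm{no}}$ and
$\D_{\mathrm{yes}}$ on $\{\pm1\}^N$ with the following properties.
\begin{enumerate}
\item They produce no and yes instances of $\prob{BSD}_n$, respectively, with
probability $1-2^{-\Omega(n^2)}$.
\item Let $f:\{\pm1\}^N\to\{0,1\}$ satisfy
$|\E_{\D_{\mathrm{yes}}}f-\E_{\D_{\mathrm{no}}}f|\geq2^{-n}$, and let $F$ be a
formula of depth at most $(n-3)/2$. Then there are projections
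$\pi_1,\ldots,\pi_k$, where $k=2^{60n}$, and an integer $\theta$ such that, for
all $x$,
\[
F(x)=1\quad\Longleftrightarrow\quad\sum_{i=1}^kf(\pi_i(x))\geq\theta.
\]
\end{enumerate}
In particular, the second property holds for every solution $f$ to
$\prob{BSD}_n$.
\end{theorem}

The classical analogue of the theorem is false. For distributions sampled with
$\mathrm{poly}(n)$ queries, the \class{AM} protocol yields a solution with
AND/OR circuits of constant depth and size $2^{\mathrm{poly}(n)}$. A threshold of
$2^{O(n)}$ such circuits cannot compute the parity of $2^{\Omega(n)}$
bits~\cite{ABFR}.

\subsection{Overview of proof}

The matrix $Z$ will be close to a randomly rotated diagonal matrix, so the
probability that $f$ accepts depends only on a list of eigenvalues. We pass
from a list of full rank to a list of low rank by changing one eigenvalue at a
time. The acceptance probability must change by $2^{-O(n)}$ at one of the steps.

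Ordinarily this would say little about $f$, because a step could be detected by
computing a low moment of the eigenvalues. We therefore add $L-1$ very large
eigenvalues, and readjust them at each step so that the first $L-1$ moments
remain exactly constant. There are so few of them that they hardly affect the
state. Matching moments is a familiar method for lower bounds in distribution
testing (see~\cite{WY}). The additional feature here is that a step moves only
$L$ eigenvalues, so it changes only the constant term of their characteristic
polynomial.

By Lemma~\ref{lem:jacobi}, such a step amounts to flipping the sign of one edge
in a weighted cycle of length $L$. By Lemma~\ref{lem:barr}, we can spread a
computation around the cycle so that this sign is $(-1)^{F(x)}$. The random
rotation then hides everything about $x$ except $F(x)$. Periodic Jacobi matrices
were used in a related way by Ji, Li, Shao, Wang, and Zhang~\cite{JLSWZ} to prove
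that estimating normalized traces is \class{DQC1}-hard.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the lists of eigenvalues. Put $M=m-2L^2$. Call the first $M$
coordinates of a vector in $\mathbb{R}^m$ its \emph{bulk}.

\begin{lemma}\label{lem:chain}
There are vectors $\lambda^0,\ldots,\lambda^M\in[-K,K]^m$ such that:
\begin{enumerate}
\item Consecutive vectors agree outside a set of $L$ coordinates.
\item For $s=1,\ldots,L-1$, the power sum $\sum_i(\lambda^t_i)^s$ is independent
of $t$.
\item The bulk of $\lambda^0$ has equally many entries $1$ and $-1$, and no
others. The bulk of $\lambda^M$ has $M/L^2$ entries $\pm L$ and is otherwise
zero.
\item Each $\lambda^t$ has fewer than $L$ nonzero entries outside its bulk.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the bulk into consecutive blocks of length $2L^2$. The \emph{old} values
in each block are $(1,-1,\ldots,1,-1)$, and the \emph{new} values are
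$(L,-L,0,\ldots,0)$. In the bulk of $\lambda^t$, give the first $t$ coordinates
their new values and the others their old values.

Fix $t$, and let $\Delta_s$ be the $s$th power sum of the bulk of $\lambda^t$
minus that of $\lambda^0$. The old and new values of a block have the same sum
and the same sum of squares, and at most one block is partly changed. Thus
$|\Delta_1|,|\Delta_2|\leq4L^2$. For $s\geq3$ we use $|\Delta_s|\leq2mL^s$. For
$1\leq k<L$, define
\[
\delta_k=\sum_{i=1}^M\bigl(T_k(\lambda_i^0/K)-T_k(\lambda_i^t/K)\bigr).
\]
The bound on the coefficients of $T_k$ gives
\[
|\delta_k|\leq\sum_{s\geq1}\Bigl(\frac LK\Bigr)^s|\Delta_s|
\leq\frac{8L^3}{K}+\frac{4mL^6}{K^3}\leq\frac{12}{L^2}.
\]
Hence Lemma~\ref{lem:cheb} applies with $\ell=L-1$. Put the resulting numbers
$Ky_1,\ldots,Ky_{L-1}$ in coordinates $M+1,\ldots,M+L-1$ of $\lambda^t$, and put
zeros in the remaining coordinates.

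By construction, $\sum_{i=1}^mT_k(\lambda_i^t/K)$ is independent of $t$ for all
$k<L$. This gives property~2. A step changes one bulk coordinate and at most
these $L-1$ further coordinates, which gives property~1. The other two
properties are immediate.
\end{proof}

Let $\Lambda_t=\operatorname{diag}(\lambda^t)\otimes I_8$. Let $U$ be a
Haar-random $d\times d$ real orthogonal matrix, and for a real symmetric matrix
$X$ write
\[
X^U=\frac{\sqrt d}{n}\,UXU^\T.
\]
For a real $d\times d$ matrix $C$, we write $z\sim C$ when the bits $z(a,b,r)$
are independent with means $C(a,b)$. Any entries of $C$ outside $[-1,1]$ are
first replaced by $0$. Let $\D_t$ be the distribution obtained by choosing $U$
and then $z\sim\Lambda_t^U$. We take $\D_{\mathrm{no}}=\D_0$ and
$\D_{\mathrm{yes}}=\D_M$.

Call a real symmetric matrix $X$ \emph{tame} if $\lVert X\rVert\leq K$,
$\fnorm{X}^2\leq2d$, and $|\tr X|\leq\sqrt d$. Evaluating the first two power
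sums at $t=0$ shows that $|\tr\Lambda_t|\leq8LK$ and
$\fnorm{\Lambda_t}^2\leq d+8LK^2$. Since $LK=L^{13}$ and $\sqrt d\geq L^{14}$, the
matrix $\Lambda_t$ is tame. It remains tame if any $L$ coordinates of
$\lambda^t$ are set to zero.

\begin{lemma}\label{lem:rot}
If $X$ is tame, then with probability $1-2^{-\Omega(n^2)}$ all entries of $X^U$
have absolute value at most $1/4$ and all entries of $U$ have absolute value at
most $n/\sqrt d$.
\end{lemma}

\begin{proof}
Write a uniformly random unit vector as $w=g/\lVert g\rVert$, where $g$ is a
standard Gaussian vector. Bernstein's inequality for weighted sums of squared
Gaussians states that, for an absolute constant $c>0$,
\[
\Pr\bigl[|g^\T Xg-\tr X|>s\bigr]
\leq2\exp\bigl(-c\min\{s^2/\fnorm{X}^2,\;s/\lVert X\rVert\}\bigr).
\]
For $s=n\sqrt d/20$ the right side is $2^{-\Omega(n^2)}$. Moreover,
$\lVert g\rVert^2\geq d/2$ and $|g_1|\leq n/2$ except with probability
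$2^{-\Omega(n^2)}$. Outside these exceptional events,
$|w^\T Xw|\leq n/(4\sqrt d)$ and $|w_1|\leq n/\sqrt d$.

Each entry of $U$ is distributed as $w_1$. Each diagonal entry of $UXU^\T$ is
distributed as $w^\T Xw$. The off-diagonal entry $(a,b)$ is half the difference
of the values of $w^\T Xw$ at the two uniformly distributed unit vectors
$U^\T(\ket{a}\pm\ket{b})/\sqrt2$. A union bound over $2^{O(n)}$ events completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $t\in\{0,M\}$ and $z\sim\Lambda_t^U$. By Lemma~\ref{lem:rot} and Hoeffding's
inequality, with probability $1-2^{-\Omega(n^2)}$ every entry of $Z$ is within
$n/\sqrt R$ of the corresponding entry of $\Lambda_t^U$. Define the matrix $Y$ by
$Z=(\sqrt d/n)UYU^\T$. Then $\fnorm{Y-\Lambda_t}\leq\sqrt d\,n^2/L^2$.

Form $\Gamma$ from $\Lambda_t$ by replacing all coordinates outside the bulk by
$1$ if $t=0$, and by $0$ if $t=M$. Then
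$\fnorm{\Gamma-\Lambda_t}^2=O(LK^2)=O(d/L^3)$. Consequently
\[
\fnorm{Y-\Gamma}=O(\sqrt d\,L^{-3/2}),\qquad\fnorm{\Gamma}=(1-o(1))\sqrt d.
\]
This implies $\fnorm{Z}^2\geq d^2/(2n^2)$. It also shows that $Z$ and
$U\Gamma U^\T$, normalized and regarded as bipartite unit vectors, are at distance
$O(L^{-3/2})$. Taking partial traces, we find that $\rho_z$ is within
$O(L^{-3/2})$ of $U\Gamma^2U^\T/\tr\Gamma^2$ in trace norm. For $t=0$ the latter
state is $I/d$. For $t=M$ it has rank at most $d/L^2$, so its distance from $I/d$
is at least $2-2/L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
There are $M\leq L^{28}$ steps, so for some $t$ the expectations of $f$ under
$\D_{t-1}$ and $\D_t$ differ by at least $L^{-29}$. Label these two indices $+$
and $-$ so that
\begin{equation}\label{eq:gap}
\E_{\D_-}f-\E_{\D_+}f\geq L^{-29}.
\end{equation}
Let $S$ be a set of $L$ coordinates outside which $\lambda^+$ and $\lambda^-$
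agree, and let $p_\pm$ be the monic polynomial with roots $\lambda_i^\pm$,
$i\in S$. By property~2 of Lemma~\ref{lem:chain} and Newton's identities,
$p_+-p_-$ is a constant. It is nonzero, since otherwise $\Lambda_+$ and
$\Lambda_-$ would have the same spectrum and $\D_+$ would equal $\D_-$. Let
$a_i,b_i$ be given by Lemma~\ref{lem:jacobi}. They are entries of $J_+$, so their
absolute values are at most $\lVert J_+\rVert\leq K$.

Discard the variables that do not occur in $F$, leaving $x\in\{\pm1\}^\nu$ with
$\nu\leq L$. Take the matrices $W_i(x)$ of Lemma~\ref{lem:barr}, and define, with
indices modulo $L$,
\[
J(x)=\sum_{i=1}^L\Bigl(a_i\ket{i}\bra{i}\otimes I_8
+b_i\ket{i}\bra{i+1}\otimes W_i(x)
+b_i\ket{i+1}\bra{i}\otimes W_i(x)^\T\Bigr).
\]
Conjugate $J(x)$ by the orthogonal matrix
$\sum_i\ket{i}\bra{i}\otimes W_1(x)\cdots W_{i-1}(x)$. This replaces
$W_1,\ldots,W_{L-1}$ by the identity and $W_L$ by $(-1)^{F(x)}I$. Thus $J(x)$ is
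orthogonally similar to $J_s\otimes I_8$, where $s=(-1)^{F(x)}$.

Let $\Lambda'$ be $\Lambda_+$ with the coordinates in $S$ set to zero. Regard
$J(x)$ as a $d\times d$ matrix supported on the $8L$ rows and columns that belong
to $S$, and put $X(x)=\Lambda'+J(x)$. This matrix is orthogonally similar to
$\Lambda_s$. By invariance of the Haar measure, choosing $U$ and then
$z\sim X(x)^U$ produces exactly the distribution $\D_s$.

It remains to perform this sampling with a projection. Suppose that $U$ satisfies
the conclusion of Lemma~\ref{lem:rot} for the tame matrix $\Lambda'$. This event
does not depend on $x$. The matrix $J(x)$ has at most $136L$ nonzero entries,
each of absolute value at most $K$. For every $x$, the entries of $X(x)^U$ are
therefore bounded in absolute value by
\[
\frac14+\frac{\sqrt d}{n}\cdot136LK\cdot\frac{n^2}{d}
\leq\frac14+\frac{136n}{L}\leq1.
\]
Each entry is an affine function $c_0+\sum_jc_jx_j$, because each $W_i$ depends
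on one bit. The maximum absolute value of such a function on $\{\pm1\}^\nu$ is
$|c_0|+\sum_j|c_j|$, so this sum is at most $1$.

Now assign each position $(a,b,r)$ independently, using the coefficients of the
entry $(a,b)$. Assign the literal $\operatorname{sgn}(c_j)x_j$ with probability
$|c_j|$, the constant $\operatorname{sgn}(c_0)$ with probability $|c_0|$, and a
uniformly random constant with the remaining probability. This defines a random
projection $\pi$ such that $\pi(x)\sim X(x)^U$ for every $x$. For the exceptional
matrices $U$, let $\pi$ be any constant projection.

Averaging over $U$ gives $|\E f(\pi(x))-\E_{\D_s}f|\leq2^{-\Omega(n^2)}$ for every
$x$. Draw $k=L^{60}$ independent projections, with a fresh $U$ for each. For a
fixed $x$, Hoeffding's inequality shows that $\frac1k\sum_if(\pi_i(x))$ is within
$L^{-29}/4$ of its mean except with probability $2e^{-L^2/8}<2^{-L}$. Some choice
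of the projections is therefore this accurate for all $x$ at once.
By~\eqref{eq:gap}, the threshold
$\theta=\lceil k(\E_{\D_+}f+\E_{\D_-}f)/2\rceil$ has the required property.
\end{proof}

The theorem has a consequence that does not involve oracles. The integer matrix
$R^2ZZ^\T$ is computable from $z$ by constant-depth threshold circuits of
polynomial size. Hence any function that estimates $\tnorm{\rho-I/d}$ to within
$1/2$, for an explicitly given rational density matrix $\rho$, is $\NC$-hard
under nonuniform $\class{TC}^0$ reductions.

\section{Oracle separations}\label{sec:oracles}

\subsection{The counting hierarchy}

In the following theorem the oracle $A$ accounts for the nonuniformity of
circuits.

\begin{theorem}\label{thm:ch}
The following statements are equivalent.
\begin{enumerate}
\item $\NC\not\subseteq\qTC$.
\item For every oracle $A$ there is an oracle $B$ with
$\class{QSZK}^{A\oplus B}\not\subseteq\class{CH}^{A\oplus B}$.
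\item For every oracle $A$ there is an oracle $B$ with
$\class{PSPACE}^{A\oplus B}\not\subseteq\class{CH}^{A\oplus B}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Suppose that for some $c$ and all large $n$, a solution to
$\prob{BSD}_n$ had a threshold circuit of depth $c$ and size $2^{n^c}$.
Theorem~\ref{thm:main} with $n=2h+3$ would give every formula of large depth $h$ a
threshold circuit of constant depth and size $2^{\mathrm{poly}(h)}$, contrary
to~(1). So for every $c$ there are infinitely many $n$ for which no such
solution exists.

We construct $B$ by diagonalization. Initially it stores an arbitrary yes or no
instance for every large $n$. Consider the \class{CH} oracle machines in turn.
With the rest of $A\oplus B$ fixed, the output of the current machine on $1^n$ is
a threshold circuit in $z_n$ of depth $c$ and size $2^{n^c}$, where $c$ depends
only on the machine. We can therefore choose an $n$ larger than every index
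frozen so far, together with a yes or no instance $z_n$ on which the machine
errs. Then freeze $z_n$ and all strings that the machine can query on $1^n$. In
the limit $\mathcal{L}(B)\notin\class{CH}^{A\oplus B}$, and
Theorem~\ref{thm:qszk} gives~(2).

Statement (2) implies (3), because the proof of
$\class{QSZK}\subseteq\class{PSPACE}$ in~\cite{Wat02} relativizes.

Finally, suppose that (1) fails. The complete binary tree of depth $h$, with
alternating levels of AND and OR gates, then has threshold circuits of constant
depth and size $2^{\mathrm{poly}(h)}$. Let $A$ describe these circuits gate by
gate and wire by wire. For any $B$, Savitch's recursion expresses a
$\class{PSPACE}^{A\oplus B}$ computation as such a tree, with polynomial depth and
with leaves computable in $\class{P}^{A\oplus B}$. A \class{PP} machine can
evaluate any gate of the threshold circuit, given $A$ and an oracle for the
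earlier layers. Hence $\class{PSPACE}^{A\oplus B}\subseteq\class{CH}^{A\oplus B}$,
and (3) fails.
\end{proof}

\subsection{Quantum cryptography when counting is easy}

\begin{theorem}\label{thm:efi}
Suppose that some family $(F_\nu)$ in $\NC$ has, for every $c$, threshold
circuits of depth $c$ and size $2^{(\log\nu)^c}$ for only finitely many $\nu$.
Then there is a classical oracle relative to which $\class{P}=\class{PP}$ and EFI
pairs exist.
\end{theorem}

\begin{proof}
The hypothesis implies the following statement.
\begin{quote}
$(*)$ For every $c$ and all large $n$, no threshold circuit of depth $c$ and size
$2^{n^c}$ distinguishes $\D_{\mathrm{yes}}$ from $\D_{\mathrm{no}}$ with
advantage $2^{-n}$ or more.
\end{quote}
Otherwise we could apply Theorem~\ref{thm:main} to $F_\nu$, with
$\nu=\lfloor2^{\varepsilon n}\rfloor$ for a small constant $\varepsilon>0$, and
obtain small threshold circuits for infinitely many $\nu$.

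Let $B$ store independent samples $z_n$ from $\D_{\mathrm{yes}}$. The oracle will
be $A\oplus B$, where $A$ is defined as follows. A string $(Q,x,1^{t^2})$ is in $A$
if the probabilistic machine $Q$, run for $t$ steps on $x$ with oracle
$A\oplus B$, accepts with probability greater than $1/2$. The answer to a query of
length $l$ depends only on answers to queries of length at most $\sqrt l$, so $A$
is well defined by induction. Clearly $\class{P}=\class{PP}$ relative to
$A\oplus B$.

The EFI pair is $(\tilde\rho_{z_n},I/d)$. By Theorem~\ref{thm:main} and the
Borel--Cantelli lemma, almost surely $z_n$ is a yes instance for all large $n$.
The two states are then far apart. It remains to prove that they cannot be
distinguished.

Fix a positive integer $c$, a large $n$, and all the strings $z_{n'}$ with
$n'\neq n$. Oracle answers at lengths below $n$ do not depend on $z_n$. A query
of length at most $n^c$ reaches such lengths after at most $\log_2c+1$ rounds of
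the recursion that defines $A$. Its answer, as a function of $z_n$, thus has a
threshold circuit of constant depth and size $2^{\mathrm{poly}(n)}$. These bounds
depend only on $c$.

We may assume that distinguishers use NOT, Hadamard, Toffoli, and oracle
gates~\cite{Aha}. For a distinguisher $Q$ with at most $n^c$ gates and qubits,
let $\Delta_Q$ be the difference between its acceptance operators, on the advice
register, for the inputs $\tilde\rho_{z_n}$ and $I/d$. Its advantage with the
best advice is $\lVert\Delta_Q\rVert$. For $j=2n^c$ we have
\[
\lVert\Delta_Q\rVert^j\leq\tr\Delta_Q^j\leq(2\lVert\Delta_Q\rVert)^j.
\]
Define $f(z_n)=1$ if $\tr\Delta_Q^j\geq n^{-cj}$ for some such $Q$, and $f(z_n)=0$
otherwise.

Expand $\tr\Delta_Q^j$ as a sum over paths through $Q$ and the circuits that
prepare its inputs. There are $2^{\mathrm{poly}(n)}$ terms. Each is an AND of
polynomially many oracle literals multiplied by $\pm2^{-g}$, for an integer
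$0\leq g\leq\mathrm{poly}(n)$. After clearing denominators, one threshold gate
with $2^{\mathrm{poly}(n)}$ wires compares this sum with $n^{-cj}$. There are
$2^{\mathrm{poly}(n)}$ choices of $Q$, so $f$ has a threshold circuit of constant
depth and size $2^{\mathrm{poly}(n)}$.

If $z_n$ is a no instance, then $\lVert\Delta_Q\rVert\leq2/L$ for every $Q$, so
$f(z_n)=0$. By $(*)$, it follows that
\[
\E_{\D_{\mathrm{yes}}}f\leq2^{-n}+2^{-\Omega(n^2)}.
\]
On the other hand, $f(z_n)=1$ whenever some $Q$ achieves advantage $n^{-c}$. The
displayed bound holds for every choice of the other strings and is summable in
$n$. Almost surely, then, for every $c$ and all large $n$, no distinguisher of
size $n^c$ achieves advantage $n^{-c}$.
\end{proof}

The construction of commitments from EFI pairs~\cite{BCQ} uses the generating
circuits as black boxes, so quantum commitments exist relative to the same
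oracle.

\subsection{Quantum Arthur--Merlin games}

For \class{QAM} no hypothesis is needed, because acceptance probabilities can be
approximated by functions with small derivatives.

\begin{theorem}\label{thm:qam}
There is a classical oracle relative to which
$\class{QSZK}\not\subseteq\class{QAM}$.
\end{theorem}

Consider a verifier with its coins fixed. Suppose that it receives $w$ qubits
and makes $q$ queries to $z$, where $1\leq w,q\leq n^c$. Its acceptance operator
on the message is a matrix $V(z)$ with $0\leq V(z)\leq I$, and its best acceptance
probability is $\lVert V(z)\rVert$. The entries of $V$ are multilinear polynomials
of degree at most $2q$. For $y\in[-1,1]^N$, the matrix $V(y)$ is the expectation of
$V(z)$ over independent bits with means $y$, so $0\leq V(y)\leq I$ as well.

\begin{lemma}\label{lem:smooth}
There is a smooth function $G$, defined on $d\times d$ matrices with entries in
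$[-1/2,1/2]$ and taking values in $[0,2]$, with the following properties.
\begin{enumerate}
\item $\bigl|G(C)-\E_{z\sim C}\lVert V(z)\rVert\bigr|\leq9/n$.
\item For every fixed $j\geq1$, the $j$th derivative of $G$ in any direction whose
entries have absolute value at most $\varepsilon$ is at most
$n^{O(1)}\varepsilon^j$ in absolute value. The implied constant depends only on
$c$ and $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth, odd, nondecreasing function $\phi$ that equals $1$ on $[1,\infty)$.
Put $\eta=(nq)^{-2}$ and $\beta=nw$. For $u$ uniform in $[-1,1]^N$, define
\[
y(a,b,r)=\phi\Bigl(\frac{C(a,b)-u(a,b,r)}{\eta}\Bigr),\qquad
G(C)=\E_u\,\frac1\beta\ln\tr e^{\beta V(y)}.
\]
Then $0\leq G(C)-\E_u\lVert V(y)\rVert\leq1/n$. Since $\phi$ is odd,
$\E_u\,y(a,b,r)=C(a,b)$.

Given $u$, draw two independent strings $z$ and $z'$, each having independent
bits with means $y$. Marginally $z\sim C$, and convexity gives
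$\E\lVert V(y)\rVert\leq\E\lVert V(z)\rVert$. For the other direction, let
$\ket{\psi_z}$ be a top eigenvector of $V(z)$. Then
\[
\E\lVert V(y)\rVert\geq\E\bra{\psi_z}V(y)\ket{\psi_z}
=\E\bra{\psi_z}V(z')\ket{\psi_z}.
\]
At each position $i$ we have $\Pr[z_i\neq z'_i]\leq\eta$, and both values of
$z_i$ have probability at least $1/4$. The positions are independent, so
$\Pr[z_i\neq z'_i\mid z]\leq4\eta$.

We now use the hybrid argument of~\cite{BBBV}. Run the verifier on
$\ket{\psi_z}$ with oracle $z$. Let $\ket{\varphi_l}$ be its state before query
$l$, and let $\Pi$ project onto queries at which $z$ and $z'$ differ. Replacing
the oracle by $z'$ changes the acceptance probability by at most
$4\sum_l\lVert\Pi\ket{\varphi_l}\rVert$. Given $z$, this has expectation at most
$4q\sqrt{4\eta}=8/n$. Part~1 follows.

For part~2, fix $u$. The expression being averaged is a composition of three
maps. Use the maximum-entry norm for $C$ and $y$, and the operator norm for $V$.
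By the chain rule, it suffices to bound the derivatives of orders $1,\ldots,j$ of
each map by $n^{O(1)}$.

The $i$th derivative of $C\mapsto y$ has norm $O(\eta^{-i})$.

For $y\mapsto V(y)$, let $P$ be any real polynomial of degree at most $2q$ that is
bounded by $1$ on $[-1,1]^N$, and let $y$ and $h$ lie in this cube. The derivative
of $P$ at $y$ in the direction $h$ is the difference of its derivatives along the
segments from $y$ to $h$ and from $y$ to $0$. By Markov's inequality for
polynomials on $[0,1]$, each of these is at most $2(2q)^2$ in absolute value.
Iterating, and taking $P=\bra{\psi}V\ket{\psi}$ for unit vectors $\ket{\psi}$,
bounds the $i$th derivative of $V$ by $(16q^2)^i$.

Finally, Duhamel's formula and H\"older's inequality for Schatten norms bound the
$i$th derivative of $X\mapsto\tr e^{\beta X}$, at a Hermitian $X$, by
$\beta^i\tr e^{\beta X}$. Hence the $i$th derivative of
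$\beta^{-1}\ln\tr e^{\beta X}$ is $O(\beta^{i-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qam}]
Extend $G$ by zero to all other matrices. Consider a step from $\lambda^{t-1}$ to
$\lambda^t$, and define $S$ and $\Lambda'$ for it as in the proof of
Theorem~\ref{thm:main}. Let $\mathcal{E}$ be the event of Lemma~\ref{lem:rot} for
$\Lambda'$. For a vector $\xi\in[-K,K]^S$, extended by zeros, put
$\Xi=\operatorname{diag}(\xi)\otimes I_8$. On $\mathcal{E}$, the entries of
$\Xi^U$ have absolute value at most $8LKn/\sqrt d\leq8n/L$.

For $U\in\mathcal{E}$, let $P_U(\xi)$ be the Taylor polynomial of degree $28$, at
$\xi=0$, of $\xi\mapsto G((\Lambda'+\Xi)^U)$. By Lemma~\ref{lem:smooth}, its error
on $[-K,K]^S$ is at most $n^{O(1)}L^{-29}$. Since $\mathcal{E}$ fails with
probability $2^{-\Omega(n^2)}$, the polynomial
$P=\E_U[\mathbf{1}_{\mathcal{E}}P_U]$ satisfies
\[
\bigl|\E_U\,G((\Lambda'+\Xi)^U)-P(\xi)\bigr|\leq n^{O(1)}L^{-29}.
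\]
Permuting the $L$ blocks of columns of $U$ that belong to $S$ preserves the Haar
measure, the matrix $(\Lambda')^U$, and the event $\mathcal{E}$. Thus $P$ is a
symmetric polynomial of degree at most $28$, and so depends only on the first
$28$ power sums of $\xi$. These sums agree for the restrictions of
$\lambda^{t-1}$ and $\lambda^t$ to $S$. Hence $\E_U\,G(\Lambda_t^U)$ changes by at
most $n^{O(1)}L^{-29}$ in one step.

Summing over the $M\leq L^{28}$ steps, and applying Lemma~\ref{lem:rot} and
part~1 of Lemma~\ref{lem:smooth} at the two ends, we obtain
\[
\bigl|\E_{\D_{\mathrm{yes}}}\lVert V(z)\rVert
-\E_{\D_{\mathrm{no}}}\lVert V(z)\rVert\bigr|=O(1/n).
\]
The bound is uniform in the verifier's coins and in the rest of the oracle, so it
survives averaging over the coins. By part~1 of Theorem~\ref{thm:main}, every
\class{QAM} verifier therefore violates completeness or soundness on some yes or
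no instance, for every large $n$. Diagonalizing as in Theorem~\ref{thm:ch} gives
an oracle $B$ with $\mathcal{L}(B)\in\class{QSZK}^B\setminus\class{QAM}^B$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The combination of randomness and quantum computation makes circuits hard to
distinguish even when they have no inputs. Every black-box solution to the
problem for mixed states yields all of \class{PSPACE}, nonuniformly, after one
level of counting. No such statement holds for probability distributions. The
following questions remain.

\begin{itemize}
\item Does $\class{QSZK}\subseteq\class{CH}$ imply
$\class{CH}=\class{PSPACE}$ without oracles? Our reduction hides a computation
behind a random rotation that has no short description, so it does not apply to
algorithms that inspect a circuit preparing the state.
\item Can EFI pairs be constructed without an oracle from a separation such as
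$\class{PP}\neq\class{PSPACE}$?
\item Relative to a classical oracle, can the unconditional separation from
\class{QAM} be extended to the class $\class{BP}\cdot\class{PP}$, which
contains \class{QAM}~\cite{MW05}?
\end{itemize}

\end{document}
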